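\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{{\cal D}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cN}{{\cal N}}
\newcommand{\tP}{\widetilde\Phi}

\begin{document}

\title{Splitting and fusion of fast dipolar solitons in a trap with barrier potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Repeated collisions of a dipolar soliton with a narrow barrier at the center of a parabolic trap are studied for large velocity $v$. For any strengths of the local and dipolar interactions and any fixed number of collisions, the nonlocal Gross-Pitaevskii equation is proved to reduce to an explicit two-packet system, with error $O(1/v)$ away from the collisions. A formula for the outcome of the recombination follows. Fusion on the transmission side is asymptotically complete if and only if the linear transmission probability of the barrier tends to $1/2$. For a pure dipolar soliton in the limit of strong nonlocality it is proved that every finite sequence of fusions to the left and to the right of the barrier is produced by a suitable small change of the release point.
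\end{abstract}
\maketitle

\section{Introduction}

In a Bose-Einstein condensate (BEC) of magnetic atoms the contact interaction is accompanied by a long-range dipolar one, and the ratio of the two can be tuned \cite{Lahaye}. In a cigar-shaped trap these interactions support bright solitons \cite{Sinha,Cuevas09}. A narrow barrier at the center of the trap divides an oscillating soliton into two packets, which return to the barrier half a period later. This sequence is the basis of a soliton interferometer, and it has been observed with non-dipolar atoms \cite{Wales}.

The dipolar problem was considered by Abdullaev and Brazhnyi \cite{AB}, who obtained a splitting condition from the variational approach (VA). Their one-hump ansatz does not describe the split state, so fusion was found by simulation. The simulations also showed that a very small change of the parameters can send the fused soliton to the other side of the barrier. For contact interactions the trapped interferometer was studied in \cite{MR,Helm,Polo,Cuevas13}. In particular, fusion by two-path interference at a balanced barrier was explained in \cite{MR} for an ideal gas, and in \cite{Helm} for two fast solitons meeting at a delta-barrier.

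The rigorous theory begins with Holmer, Marzuola and Zworski \cite{HMZ}. They proved that a fast soliton of the cubic equation is split by a delta-barrier according to the linear scattering amplitudes, with error $O(v^{-1/2+\epsilon})$ in the wave function. Other barriers and nonlinearities, including nonlocal ones, were treated in \cite{DH,Perelman,AS,HM}. All these works concern one passage in the absence of a trap. We know of no rigorous description of the recombination and of the later collisions.

The present paper gives such a description. First we introduce a two-packet system and prove that it approximates the full equation through any fixed number of collisions. Second we derive from it the conditions for splitting and fusion at arbitrary local and dipolar couplings. Finally, for strong nonlocality, we prove that the side on which the soliton emerges can be prescribed independently at each fusion by the choice of the release point alone.

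\section{The model}

We use the dimensionless Gross-Pitaevskii equation (GPE) of \cite{AB}, written as
\begin{eqnarray}
i\psi_t=H\psi+W[\psi]\psi,\qquad W[\psi]=q|\psi|^2+g\,R*|\psi|^2, \label{gpe}\\
H=H_0+V_d(x),\qquad H_0=-\frac12\partial_x^2+\frac12\omega^2x^2 . \nonumber
\end{eqnarray}
The constants $q$ and $g$ have arbitrary signs, and $\omega>0$. The kernel $R$ is real and even, with $|R(x)|\le C\la x\ra^{-3}$, where $\la x\ra=(1+x^2)^{1/2}$. This covers the quasi-1D dipolar kernel \cite{Sinha} and its regularized form \cite{Cuevas09}
\begin{equation}
R_2(x)=(1+x^2/x_c^2)^{-3/2}. \label{R2}
\end{equation}

The soliton is released from rest at $x_0>0$,
\begin{equation}
\psi(x,0)=\varphi(x-x_0),\qquad N=\|\varphi\|^2, \label{init}
\end{equation}
and reaches the center with the velocity $v=\omega x_0$. Its profile $\varphi$ may be any function of the Schwartz class ${\cal S}$. Here $\|\cdot\|$ is the $L^2$ norm, and the scalar product $\la\cdot,\cdot\ra$ is antilinear in the first factor. The total variation of a measure is denoted by $\|\cdot\|_1$.

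We write the barrier in units of the de Broglie length:
\begin{equation}
V_d(x)=v^2U(vx),\qquad \int e^{|y|}U(y)\,dy\le M . \label{barrier}
\end{equation}
Here $U$ is an even nonnegative measure, which may depend on $v$, while $M$ is fixed. The delta-barrier $\alpha\delta(x)$ satisfies (\ref{barrier}) if $\alpha/v$ is bounded. The Gaussian barrier $V_0e^{-x^2/2\ell^2}$ has area $\alpha=\sqrt{2\pi}\,\ell V_0$, and satisfies it if $\alpha/v$ and $v\ell$ are bounded.

The operator $H$ is defined by its quadratic form on the space of $u$ with $u,u_x,xu\in L^2$. By the standard theory \cite{Caz}, (\ref{gpe}) has a unique global solution in this space, which conserves $N$ and the energy
\begin{equation}
{\cal E}=\la\psi,H\psi\ra+\frac12\la\psi,W[\psi]\psi\ra . \label{energy}
\end{equation}
Young's inequality and the Sobolev inequality $\|u\|_\infty^2\le\|u\|\,\|u_x\|$ give
\begin{eqnarray}
|\la u,W[u]u\ra|\le C\|u\|^3\|u_x\|, \label{GN}\\
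\|W[u]u-W[\tilde u]\tilde u\|\le C(\|u\|_\infty^2+\|\tilde u\|_\infty^2)\|u-\tilde u\|. \label{Lip}
\end{eqnarray}
Without the barrier, data from a bounded set of ${\cal S}$ stay in a bounded set of ${\cal S}$ on finite time intervals. Indeed, the energy bounds $\|u\|_\infty$, and $\|W[u]u\|_{H^m}\le C\|u\|_\infty^2\|u\|_{H^m}$. Hence Gronwall's inequality applies to $\|u\|_{H^m}+\|x^mu\|$ for each $m$.

\section{Two-packet approach}

Let $\zeta=x_0\cos\omega t$ and $k=\zeta_t$ describe the classical orbit, so that $k^2+\omega^2\zeta^2=v^2$. We introduce the displacement along this orbit and the reflection,
\begin{equation}
(Dh)(x)=e^{ikx-ik\zeta/2}h(x-\zeta),\qquad (\Pi h)(x)=h(-x).
\end{equation}
Differentiation gives the familiar separation of the center of mass:
\begin{eqnarray}
(i\partial_t-H_0)Dh=D(i\partial_t-H_0)h,\qquad W[Dh]Dh=D(W[h]h), \label{kohn}\\
(H_0-v^2/2)Dh=D\Lambda h,\qquad \Lambda=H_0-ik\partial_x+\omega^2\zeta x . \label{Lambda}
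\end{eqnarray}
The ansatz consists of one packet on the orbit and another on its mirror image,
\begin{equation}
\cD f=Df_1+\Pi Df_2,\qquad f=(f_1,f_2). \label{ansatz}
\end{equation}
The packets meet the barrier at the times $t_j=(j-1/2)\pi/\omega$, $j=1,2,\dots$

Put $L=\frac12\partial_y^2+\frac12-U$, and let $E$ be the solution of $LE=0$ with
\begin{equation}
E\sim e^{iy}+re^{-iy}\quad(y\to-\infty),\qquad E\sim\tau e^{iy}\quad(y\to+\infty). \label{E}
\end{equation}
Thus $\tau$ and $r$ are the linear transmission and reflection amplitudes at the velocity $v$. Since $U$ is even, the scattering matrix is
\begin{equation}
S=\left(\begin{array}{cc}\tau&r\\ r&\tau\end{array}\right)
=e^{i\vartheta}\left(\begin{array}{cc}\sqrt T&\mp i\sqrt{1-T}\\ \mp i\sqrt{1-T}&\sqrt T\end{array}\right), \label{S}
\end{equation}
where $T=|\tau|^2$ and the second form follows from unitarity. For the delta-barrier $T=v^2/(v^2+\alpha^2)$.

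Between collisions each profile evolves by itself without the barrier, and at a collision the two are mixed by $S$:
\begin{eqnarray}
i\partial_tf=H_0f+\cN(f),\qquad \cN(f)=(W[f_1]f_1,\,W[f_2]f_2),\qquad t\ne t_j, \label{arms}\\
f(t_j+0)=Sf(t_j-0),\qquad f(0)=(\varphi,0). \label{jump}
\end{eqnarray}
The release point and the barrier enter this system only through $S$. The profiles are not assumed to be solitons, so their breathing and spreading are fully retained. Our basic result is the following estimate.

{\it For every $n$ there is a constant $C$, depending only on $n,\omega,q,g,R,\varphi$ and $M$, such that for all $v\ge1$ and $0\le t\le n\pi/\omega$}
\begin{equation}
\|\psi(t)-\cD f(t)\|\le C\eta(t),\qquad \eta=v^{-1}+\la\zeta\ra^{-2}. \label{main}
\end{equation}
In particular, the error is $O(1/v)$ at all turning points $t=j\pi/\omega$, $j\le n$.

\section{Accuracy of the two-packet approach}

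Here we prove (\ref{main}). The ansatz is completed by a boundary layer at the barrier, and its distance from $\psi$ is then estimated by Gronwall's inequality. For smooth potentials, nonlinear wave packets were treated in a similar way in \cite{CF}. The main difficulty is that the energy gives only $\|\psi\|_\infty=O(v^{1/2})$, which is too weak for (\ref{Lip}).

All constants below depend only on the quantities listed above. For bounded $v$ the estimate is trivial, so we take $v$ large. Since $S$ is unitary, $f$ stays in a bounded set of ${\cal S}\times{\cal S}$. We work on one interval $(j-1)\pi/\omega\le t\le j\pi/\omega$. Reflecting $x$ if necessary, we may assume that $k\ge0$ there. Then $\zeta\le0$ before $t_j$ and $\zeta\ge0$ after it. From $|\zeta|\ge(2/\pi)v|t-t_j|$ we get
\begin{equation}
\int\la\zeta\ra^{-2}dt\le C/v,\qquad \int\eta\,dt\le C/v. \label{int}
\end{equation}

\subsection{Stationary scattering states}

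Call a measure localized if each of its absolute moments is bounded by a constant depending only on $M$ and the order of the moment. Let $LY=m$ with $m$ localized. By variation of constants,
\begin{equation}
Y=c_+e^{iy}+c_-e^{-iy},\qquad c_\pm'=\mp ie^{\mp iy}(UY+m).
\end{equation}
If bounded values of $c_\pm$ are prescribed at one end of the line, iteration of this Volterra system shows that $c_\pm$ are bounded everywhere. Hence the measures $c_\pm'$ are localized.

Choose a smooth function $b$ that equals $c_-(\pm\infty)$ for $\pm y\ge1$, using a fixed smooth step. Define $a$ by
\begin{equation}
Y=a(y)e^{iy}+b(y)e^{-iy}. \label{ab}
\end{equation}
Then $a$ is continuous, $a(\pm\infty)=c_+(\pm\infty)$, and $a'=-[b'+2i(c_--b)]e^{-2iy}$. So $a,b,a',b'$ are bounded, and $a',b',a'',b''$ are localized. For $Y=E$,
\begin{equation}
a(-\infty)=1,\quad b(-\infty)=r,\qquad a(+\infty)=\tau,\quad b(+\infty)=0. \label{limits}
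\end{equation}

\subsection{Approximate solution}

For $Y$ as above and $h$ in a bounded set of ${\cal S}$, put
\begin{equation}
J_Yh=a(vx)Dh+b(vx)\Pi Dh .
\end{equation}
By (\ref{kohn}) and (\ref{Lambda}),
\begin{eqnarray}
(i\partial_t-H)J_Yh=J_Y(i\partial_t-H_0)h+\Gamma_Yh, \label{J1}\\
(H-v^2/2)J_Yh=J_Y\Lambda h-\Gamma_Yh, \label{J2}
\end{eqnarray}
where $\Gamma_Yh$ collects the terms containing $U$ or derivatives of $a$ and $b$. To write it out, set $Dh=e^{-ik\zeta/2}e^{ivx}p(x)$ with $p(x)=e^{i(k-v)x}h(x-\zeta)$. Then, with $y=vx$,
\begin{eqnarray}
e^{ik\zeta/2}\Gamma_Yh&=&v^2[m_+(y)p(x)+m_-(y)p(-x)] \nonumber\\
&&+v[a'(y)e^{iy}p'(x)-b'(y)e^{-iy}p'(-x)], \label{Gamma}
\end{eqnarray}
where
\[
m_+=(a''/2+ia'-Ua)e^{iy},\qquad m_-=(b''/2-ib'-Ub)e^{-iy}.
\]
The measures $m_\pm$ are localized, and $m_++m_-=LY$.

Since $k\ge0$, we have $0\le v-k=\omega^2\zeta^2/(v+k)\le\omega^2\zeta^2/v$. Therefore $p$, $p'$ and $p''$ are bounded by
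\[
C\la\zeta\ra^4\la x-\zeta\ra^{-6}\le C\la\zeta\ra^{-2}\la x\ra^6,
\]
and
\[
p(0)=h(-\zeta),\qquad p'(0)=h'(-\zeta)+O(v^{-1}\la\zeta\ra^{-2}).
\]
In (\ref{Gamma}) we expand $p(\pm x)$ to first order and $p'(\pm x)$ to zeroth order about $x=0$. Each factor $x=y/v$ gains $1/v$, and so does $dx=dy/v$. This gives
\begin{equation}
e^{ik\zeta/2}\Gamma_Yh=v^2(LY)(vx)\,h(-\zeta)+v\,\mu_Y(vx)\,h'(-\zeta)+\rho, \label{expand}
\end{equation}
with $\|\rho\|_1\le Cv^{-1}\la\zeta\ra^{-2}$ and the localized measure
\[
\mu_Y=y(m_+-m_-)+a'e^{iy}-b'e^{-iy}.
\]

For $Y=E$ the first term of (\ref{expand}) vanishes. To cancel the second, let $E_1$ solve $LE_1=-\mu_E$ with $c_\pm(-\infty)=0$, and define
\begin{equation}
Jh=J_Eh+v^{-1}J_{E_1}h_x,\qquad \Gamma h=\Gamma_Eh+v^{-1}\Gamma_{E_1}h_x .
\end{equation}
Applying (\ref{expand}) to both parts of $\Gamma h$, we find that the terms $\pm v\mu_E(vx)h'(-\zeta)$ cancel, so
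\begin{equation}
\|\Gamma h\|_1\le Cv^{-1}\la\zeta\ra^{-2}. \label{small}
\end{equation}
Moreover, $(i\partial_t-H_0)h_x=\partial_x(i\partial_t-H_0)h+\omega^2xh$. Hence (\ref{J1}) becomes
\begin{equation}
(i\partial_t-H)Jh=J(i\partial_t-H_0)h+v^{-1}\omega^2J_{E_1}(xh)+\Gamma h . \label{J3}
\end{equation}

Next we compare $Jh$ with free packets. Let $\zeta\le0$. For $x\le\zeta/2$ we have $|a(vx)-1|\le C\la\zeta\ra^{-2}$ by (\ref{limits}), while the norm of $Dh$ on $x\ge\zeta/2$ is $O(\la\zeta\ra^{-2})$. The term with $b$ and the case $\zeta\ge0$ are treated in the same way. Thus, in $L^2$,
\begin{equation}
Jh=\left\{\begin{array}{ll}Dh+O(\eta),&t\le t_j,\\ \tau Dh+r\Pi Dh+O(\eta),\quad&t\ge t_j.\end{array}\right. \label{outer}
\end{equation}

Now put $(F,G)=(f,\cN(f))$ for $t<t_j$ and $(F,G)=(S^{-1}f,S^{-1}\cN(f))$ for $t>t_j$. By (\ref{jump}), $F$ is continuous at $t_j$, and $(i\partial_t-H_0)F=G$. The approximate solution is
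\begin{equation}
\chi=\cJ F\equiv JF_1+\Pi JF_2 .
\end{equation}
It satisfies $\|\chi\|+\|\chi\|_\infty\le C$ and $\|\chi_x\|\le Cv$. By (\ref{outer}), on both sides of $t_j$,
\begin{equation}
\chi=\cD f+O(\eta),\qquad \cJ G=\cD\cN(f)+O(\eta). \label{match}
\end{equation}

The two packets in $\cD f$ are centered at $\pm\zeta$, and $|R*|Df_1|^2|\le C\la x-\zeta\ra^{-3}$, with the same bound for $f_2$. So all cross terms in $W[\cD f]\cD f$ have norm $O(\la\zeta\ra^{-3})$. Together with (\ref{Lip}), (\ref{kohn}) and (\ref{match}), this gives $W[\chi]\chi=\cJ G+O(\eta)$. From (\ref{small}) and (\ref{J3}) we conclude that
\begin{eqnarray}
i\chi_t-H\chi-W[\chi]\chi=e_1+e_2, \label{res}\\
\|e_1\|\le C\eta,\qquad \|e_2\|_1\le Cv^{-1}\la\zeta\ra^{-2}. \nonumber
\end{eqnarray}

\subsection{Error estimate}

Let $w=\psi-\chi$. We first show that, at any time in the interval,
\begin{equation}
\|w\|\le v^{-1/2}\quad\mbox{implies}\quad\|w\|_\infty\le C. \label{boot}
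\end{equation}
Consider the form $Q(u,\tilde u)=\la u,(H-v^2/2)\tilde u\ra$, in which the energy of the orbit is subtracted. At $t=0$ the barrier energy is at most $vM\|\varphi\|_\infty^2$, so (\ref{Lambda}) gives ${\cal E}=Nv^2/2+O(v)$. Conservation of $N$ and ${\cal E}$, together with (\ref{GN}), then yields at all times
\[
\|\psi_x\|\le Cv,\qquad |Q(\psi,\psi)|\le Cv .
\]
In particular $\|w\|_\infty\le Cv^{1/2}$. Since $\|\Lambda h\|\le Cv$, equations (\ref{J2}) and (\ref{small}) give
\[
|Q(u,\chi)|\le C(v\|u\|+v^{-1}\|u\|_\infty).
\]
Using this for $u=\chi$ and $u=w$, we get
\[
Q(w,w)=Q(\psi,\psi)-Q(\chi,\chi)-2\,{\rm Re}\,Q(w,\chi)\le Cv .
\]
Both potentials are nonnegative, so $\|w_x\|^2\le2Q(w,w)+v^2\|w\|^2$. Under the hypothesis of (\ref{boot}) this is at most $Cv$. Then $\|w\|_\infty^2\le\|w\|\,\|w_x\|\le C$, as claimed.

As long as $\|w\|\le v^{-1/2}$, equations (\ref{gpe}), (\ref{Lip}), (\ref{res}) and (\ref{boot}) imply
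\begin{eqnarray}
\frac{d}{dt}\|w\|^2&=&2\,{\rm Im}\la w,W[\psi]\psi-W[\chi]\chi-e_1-e_2\ra \nonumber\\
&\le&C\|w\|^2+C\eta\|w\|+Cv^{-1}\la\zeta\ra^{-2}.
\end{eqnarray}
Let $z(t)$ be the maximum of $\|w\|$ between the start $t_*$ of the interval and $t$. Integration with the help of (\ref{int}) gives
\[
z(t)^2\le z(t_*)^2+C\int_{t_*}^tz^2\,dt'+Cv^{-1}z(t)+Cv^{-2}.
\]
By Gronwall's inequality, $z(t)\le C[z(t_*)+v^{-1}]$.

Suppose that $\|\psi-\cD f\|=O(1/v)$ at $t_*$, as is true for $j=1$. Then $z(t_*)=O(1/v)$ by (\ref{match}). For large $v$ the bound just obtained is smaller than $v^{-1/2}/2$, so by continuity it holds on the whole interval. Now (\ref{match}) gives (\ref{main}) on this interval, and in particular the error $O(1/v)$ at its end. Induction on $j$ completes the proof.

\section{Splitting and fusion of the soliton}

As in \cite{AB}, we follow the norms $N_r=\int_0^\infty|\psi|^2dx$ and $N_l=N-N_r$. By (\ref{main}), at $t=j\pi/\omega$ with even $j$,
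\begin{equation}
\sqrt{N_r}=\|f_1\|+O(1/v),\qquad \sqrt{N_l}=\|f_2\|+O(1/v). \label{norms}
\end{equation}
For odd $j$ the two sides are exchanged.

\subsection{The case of arbitrary $q$ and $g$}

Let $\hat\varphi=f_1(t_1-0)$ be the incident profile. The first collision gives $f=(\tau\hat\varphi,r\hat\varphi)$, so $N_l(\pi/\omega)=TN+O(1/v)$. Equal splitting therefore corresponds to $T=1/2$, in agreement with the untrapped result \cite{HMZ}. For the delta-barrier this means
\begin{equation}
x_0=\alpha/\omega . \label{split}
\end{equation}
For a narrow barrier the VA condition of \cite{AB} reads $\omega^2x_0^2=2\alpha/(\sqrt\pi\,a_{VA})$, where $a_{VA}$ is the soliton width. For large $\alpha$ it predicts full transmission at the release point (\ref{split}), where in fact half of the atoms are reflected. So that condition does not extend to strong barriers.

Denote by $u_s$ the result of evolving $\hat\varphi$ for the time $\pi/\omega$ without the barrier, with the couplings $sq$ and $sg$. The nonlinearity is cubic and phase invariant, so the packets return to the barrier as $(\tau u_T,\,ru_{1-T})$. By (\ref{S}), after the second collision
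\begin{equation}
f_1=e^{2i\vartheta}[Tu_T-(1-T)u_{1-T}],\qquad f_2=\tau r(u_T+u_{1-T}). \label{out}
\end{equation}
Using $\|u_s\|^2=N$ and (\ref{norms}), we obtain the fusion law at $t=2\pi/\omega$:
\begin{equation}
\sqrt{N_r}=\left[(2T-1)^2N+T(1-T)\|u_T-u_{1-T}\|^2\right]^{1/2}+O(1/v). \label{law}
\end{equation}
Both terms in the bracket are nonnegative, and $u_s$ depends smoothly on $s$. This proves the following criterion.

{\it For any $q$, $g$ and initial profile, $N_r(2\pi/\omega)\to0$ as $v\to\infty$ if and only if $T\to1/2$. If $T=1/2+O(1/v)$, then $N_r(2\pi/\omega)=O(v^{-2})$.}

At $T=1/2$ the fused profile is $u_{1/2}$ up to a phase. The argument can then be repeated, so fusion occurs at every even collision, alternately to the left and to the right. It does not matter whether the half-packets are able to form solitons.

The first fusion can also be directed back to the right. By (\ref{out}), for $0<T<1$ the packet $f_2$ vanishes exactly when $u_T=-u_{1-T}$. This is impossible both for $T=1/2$ and for $q=g=0$. Thus reflection after fusion requires an imbalance, which the interactions convert into a phase difference $\pi$.

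For weak couplings the second term in (\ref{law}) can be calculated. Let $q,g=O(\epsilon)$, and let $\varphi$ be the Gaussian ground state of $H_0$. In first-order perturbation theory $W[\varphi]\varphi$ excites only even levels, and the excited amplitudes $\int_0^{\pi/\omega}e^{2im\omega t}dt$ vanish for $m\ge1$. Up to a constant phase, therefore, $\partial_su_s=-i\Theta_0\varphi+O(\epsilon^2)$, where
\begin{equation}
\Theta_0=\frac{\pi}{\omega N}\la\varphi,W[\varphi]\varphi\ra
=N\sqrt{\frac{\pi}{2\omega}}\left(q+g\int R(x)e^{-\omega x^2/2}dx\right).
\end{equation}
The bracket in (\ref{law}) becomes $N(2T-1)^2[1+T(1-T)\Theta_0^2+O(\epsilon^3)]$. The nonlinear loss at fusion thus cancels to leading order for competing interactions with $q/g=-\int Re^{-\omega x^2/2}dx$.

\subsection{The case $q=0$, $g<0$ with strong nonlocality}

We now take the kernel (\ref{R2}) and the parameters
\begin{equation}
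N=1,\qquad q=0,\qquad g=-\gamma x_c^2/3,\qquad x_c\gg1,
\end{equation}
with $\gamma>0$ and $\omega$ fixed. This is the Snyder-Mitchell limit \cite{SM}, in which the soliton is much narrower than the kernel. In this subsection the constants are independent of $x_c$, and $o(1)$ refers to $x_c\to\infty$.

Write $gR_2=g+K$. Then $0\le K\le\gamma x^2/2$ and $|K'|\le\gamma|x|$, all higher derivatives of $K$ are bounded, and $|K-\gamma x^2/2|\le Cx^4/x_c^2$. The constant $g$ contributes only a phase proportional to the norm, as is usual for smooth kernels \cite{CC}. Hence the evolution of one profile between two collisions is
\begin{equation}
h\mapsto e^{i\kappa\|h\|^2}\tP(h),\qquad \kappa=\pi|g|/\omega\gg1, \label{half}
\end{equation}
where $\tP$ is the flow over the time $\pi/\omega$ of
\begin{equation}
ih_t=H_0h+(K*|h|^2)h. \label{K}
\end{equation}
All profiles below are even. For such profiles, replacing $K$ by $\gamma x^2/2$ turns (\ref{K}) into a linear oscillator, up to a phase. Its frequency is $\Omega_s=(\omega^2+\gamma s)^{1/2}$, where $s=\|h\|^2$. We denote the corresponding flow by $\tP_\infty$.

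The map $\tP$ sends bounded sets of ${\cal S}$ to bounded sets, uniformly in $x_c$. Indeed, $K\ge0$, so the energy of (\ref{K}) bounds $\|xh\|$. The potential $K*|h|^2$ then has first derivative $O(\la x\ra)$ and bounded higher derivatives. Commuting $x^m\partial_x^{m'}$ with (\ref{K}) therefore does not raise the order $m+m'$, and Gronwall's inequality applies. On a bounded set of even profiles we also have
\begin{eqnarray}
\|\tP(h)-\tP(\tilde h)\|\le C\|h-\tilde h\|, \label{P1}\\
\|\tP(h)-\tP_\infty(h)\|\le Cx_c^{-2}, \label{P2}\\
\|\tP(h)+ih\|\le C\|h\|^2. \label{P3}
\end{eqnarray}
The first two bounds hold for shorter times as well. They follow by Gronwall's inequality from $|K*(|h|^2-|\tilde h|^2)|\le C\la x\ra^2\|h-\tilde h\|$ and from the bound on $K-\gamma x^2/2$. For the third, note that $e^{-i\pi H_0/\omega}=-i$ on even functions, and
\[
\|(K*|h|^2)h\|\le C\|\la x\ra h\|^2\|\la x\ra^2h\|\le C\|h\|^2\|\la x\ra^4h\|.
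\]

As the initial soliton $\varphi$ we take a minimizer of the energy of (\ref{K}) at unit norm. It exists because of the trap, and by symmetric rearrangement \cite{LL} it can be chosen even and positive. It solves $(H_0+K*\varphi^2)\varphi=\nu\varphi$ with $0<\nu\le C$. Multiplication by $x^{2m}\varphi$ gives
\[
\omega^2\|x^{m+1}\varphi\|^2\le2\nu\|x^m\varphi\|^2+m^2\|x^{m-1}\varphi\|^2 .
\]
So all moments of $\varphi$ are bounded, and the equation then bounds $\varphi$ in ${\cal S}$. Every limit point as $x_c\to\infty$ is a nonnegative eigenfunction of the oscillator with frequency $\Omega_1$. Hence $\varphi$ tends to its normalized Gaussian ground state $\varphi_1$.

Define successively
\begin{equation}
\tilde\varphi_j=\sqrt2\,\tP_\infty(\varphi_j/\sqrt2),\qquad \varphi_{j+1}=\tP_\infty(\tilde\varphi_j),\qquad \sigma_j=\la\varphi_{j+1},\tilde\varphi_j\ra .
\end{equation}
These profiles are centered complex Gaussians, so $\sigma_j\ne0$. Given $n$ and a small $\delta>0$, we require
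\begin{equation}
|{\rm Re}(e^{-i\kappa}\sigma_j)|\ge\delta|\sigma_j|,\qquad j=1,\dots,n-1. \label{nonres}
\end{equation}
This excludes at most $n-1$ short intervals of $\kappa$ modulo $\pi$. The result is as follows.

{\it Fix $\omega,\gamma,n,\delta$, and let $x_c$ be sufficiently large and satisfy (\ref{nonres}). For each of the $2^n$ sequences of the words ``left'' and ``right'' there is an interval of values of $T$, contained in $|T-1/2|\le\pi/\kappa$, with the following property. If $T$ lies in this interval and $v$ is sufficiently large (depending also on $x_c$ and $M$), then at each time $t=2\pi j/\omega$, $j=1,\dots,n$, the wave function is within $\delta$ in $L^2$ of a single Gaussian packet on the $j$th prescribed side.}

By (\ref{main}), applied at fixed $x_c$, it is enough to prove this for the system (\ref{arms}), (\ref{jump}). We omit the common phase $\vartheta$ in (\ref{S}) and take the upper sign, since the other choice only changes the sign of $f_2$. The matrix $S$ is symmetric under the exchange of the packets, so they may be listed in either order.

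Let $A$ and $B$ be the two profiles just before collision number $2j-1$. After it they are $\sqrt T A-i\sqrt{1-T}B$ and $-i\sqrt{1-T}A+\sqrt TB$. By (\ref{half}), the difference of their squared norms produces the phase difference
\begin{equation}
\Theta_j=\kappa\left[(2T-1)(\|A\|^2-\|B\|^2)+4\sqrt{T(1-T)}\,{\rm Im}\la A,B\ra\right], \label{Theta}
\end{equation}
which is continuous in $T$. We construct nested closed intervals $I_j$ such that:

(i) for $T\in I_j$, $A$ equals $\varphi_j+o(1)$ up to a phase, and $\|B\|\le C_j/\kappa$;

(ii) $\Theta_j$ takes on $I_j$ all values in $[-2\pi,2\pi]$.

\noindent For $j=1$ we have $B=0$ and $\Theta_1=\kappa(2T-1)$, so $I_1=\{|T-1/2|\le\pi/\kappa\}$ has both properties.

Suppose that $I_j$ has been found. The split profiles are $(1,-i)A/\sqrt2+O(1/\kappa)$, and their squared norms are $(1\pm\Theta_j/\kappa)/2$. Put $\tilde A=\sqrt2\,\tP(A/\sqrt2)$. By (\ref{half}) and (\ref{P1}), the profiles after collision $2j$ are
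\begin{equation}
ie^{i\kappa/2}\left(\sin\frac{\Theta_j}{2},\,-\cos\frac{\Theta_j}{2}\right)\tilde A+O(1/\kappa). \label{fuse}
\end{equation}
Thus $\Theta_j=0$ and $\Theta_j=\pi$ give fusion on opposite sides. Let $\Theta_*$ be the one of these two values that gives the prescribed side, and write $\Theta_j=\Theta_*+\lambda/\kappa$. Let $\lambda_0$ be a constant, to be chosen below, and take $\kappa\gg\lambda_0^2$. By (ii) there is a closed interval $I_{j+1}\subset I_j$ on which the range of $\lambda$ is exactly $[-\lambda_0,\lambda_0]$.

On $I_{j+1}$, equations (\ref{fuse}) and (\ref{P2}) show that the larger profile $A_0$ equals $\tilde\varphi_j+o(1)$ up to a phase. The smaller one is
\begin{equation}
B_0=\pm\frac{\lambda}{2\kappa}A_0+O(1/\kappa), \label{minor}
\end{equation}
where the sign depends only on $\Theta_*$, and the constant in the remainder is independent of $\lambda_0$. Since $\kappa\|B_0\|^2=o(1)$ and $\|A_0\|^2=1-\|B_0\|^2$, equations (\ref{half}) and (\ref{P3}) give the profiles before the next collision:
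\[
A=e^{i\kappa}\tP(A_0)+o(1),\qquad B=-iB_0+o(1/\kappa).
\]
They satisfy (i) for $j+1$. Substituting them and (\ref{minor}) into (\ref{Theta}), we find
\begin{equation}
\left|\Theta_{j+1}\pm\lambda\,{\rm Re}(e^{-i\kappa}\sigma_j)\right|\le C'+o(1), \label{stretch}
\end{equation}
with $C'$ independent of $\lambda_0$. For $j<n$ choose $\lambda_0=(C'+2\pi+1)/(\delta|\sigma_j|)$. By (\ref{nonres}), the values of $\Theta_{j+1}$ at $\lambda=\pm\lambda_0$ then have opposite signs and exceed $2\pi$ in modulus. This proves (ii). For $j=n$ take $\lambda_0=1$.

For $T\in I_{n+1}$ all $n$ fusions occur on the prescribed sides. By (\ref{P1}) and (\ref{P2}), each fused profile stays within $o(1)$ of a Gaussian up to the next turning point. The proof is complete.

For a given strong delta-barrier, $T$ is set by the release point through $x_0=(\alpha/\omega)\sqrt{T/(1-T)}$. Hence all $2^n$ histories occur within a relative distance $O(1/\kappa)$ of the value (\ref{split}). The reason is visible in (\ref{stretch}): each cycle multiplies a small phase error by a factor of order $\kappa$. If $\tP$ were a constant phase, the alternation of $S$ and (\ref{half}) would be the classical kicked top \cite{Haake}. The stretching argument used above is the one familiar from strongly kicked maps \cite{Aubry}.

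The same calculation tells when the original soliton is recovered. The Gaussian $\varphi_1$ has nonzero components on the levels $0$ and $2$ of the oscillator with frequency $\Omega_{1/2}$, and only on even levels. So $\tilde\varphi_1$ is proportional to $\varphi_1$ exactly when $\Omega_{1/2}/\omega$ is an integer, that is, when
\begin{equation}
\gamma=2(m^2-1)\omega^2,\qquad m=2,3,\dots
\end{equation}
For these couplings every fused packet reproduces the initial soliton, up to a phase and an error $o(1)$. For other couplings the first fused packet breathes.

\section{Conclusion}

We have proved that a fast soliton in a trap with a narrow barrier is described, through any fixed number of collisions, by two nonlinear packets coupled only through the linear scattering matrix. The result holds for local and dipolar interactions of either sign, and for both Gaussian and delta-barriers. It gives the fusion law (\ref{law}) and a necessary and sufficient condition for complete fusion on the transmission side.

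For strong nonlocality we have shown that the successive outcomes, transmission or reflection, can form any prescribed finite sequence. This establishes, in a definite limit and in a stronger form, the sensitivity seen numerically in \cite{AB}.

The results are asymptotic. The simulations of \cite{AB} concern slow solitons ($v\approx0.8$, $a_{VA}\approx0.38$), which our estimates neither cover nor contradict. The limit of section~5.2 is a statement about the model (\ref{gpe}): in a real dipolar gas $x_c$ is of the order of the transverse size, and a much narrower soliton is no longer quasi-one-dimensional. Whether all sequences of outcomes also occur for solitons wider than $x_c$, and whether infinite sequences occur at fixed $v$, remain open questions.

\end{document}
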